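\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\pch}{\pi_{\mathrm{ch}}}
\newcommand{\rev}{\operatorname{rev}}

\title{Small cherry Tur\'an densities:\\ prescribed values and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
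\maketitle

\begin{abstract}
The $3$-graphs of cherry Tur\'an density zero were characterized recently. We study the values just above zero. We prove that there is a constant $c>0$ such that every $\alpha\in(0,c)$ that is computable in subexponential time is the cherry Tur\'an density $\pch(F)$ of a single $3$-graph $F$. Hence all algebraic numbers in this interval occur, and so do transcendental numbers. The same holds, for every $k\ge3$, for the palette parameter $\pi^{\ext}_{k-1}$ of $k$-graphs. We also show that the characterization at zero has no algorithmic counterpart at small positive thresholds: for each rational $\alpha\in(0,c)$, it is undecidable whether a given $3$-graph $F$ satisfies $\pch(F)\ge\alpha$.
\end{abstract}

\section{Introduction}

A $k$-graph is a hypergraph whose edges have $k$ vertices each. The Tur\'an density of a $k$-graph $F$ is the largest edge density that large $k$-graphs without a copy of $F$ can have in the limit. For $k=2$ it depends only on the chromatic number, but for $k=3$ it is unknown even for the tetrahedron. Erd\H{o}s and S\'os~\cite{ES} proposed to consider only $3$-graphs that are dense on every large vertex set. Reiher, R\"odl and Schacht~\cite{RRSzero} characterized the $3$-graphs for which the resulting uniform Tur\'an density vanishes, and showed that it takes no value in $(0,1/27)$. Lamaison~\cite{Lam} proved that it is determined by palettes. Its value for the tetrahedron was found by Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{Kielak} and by Buci\'c~\cite{Bucic}.

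This paper concerns a stronger condition, introduced in~\cite{RRScherry}. A $3$-graph on a vertex set $V$ is \emph{$(d,\mu,\mathrm{ch})$-dense} if the following holds for all $A,B\subseteq V^2$: if $\kappa$ triples $(x,y,z)$ satisfy $(x,y)\in A$ and $(x,z)\in B$, then at least $d\kappa-\mu|V|^3$ of them are edges. The \emph{cherry Tur\'an density} $\pch(F)$ is the supremum of those $d$ for which, for every $\mu>0$, there are arbitrarily large $F$-free $(d,\mu,\mathrm{ch})$-dense $3$-graphs.

The cherry densities of the complete $3$-graphs on at most sixteen vertices are known, except for nine and ten vertices~\cite{RRScherry,BPRRS}. They are $0$, $1/3$, $1/2$ and $2/3$. Yang~\cite{Yang} proved that $\pch(F)=0$ forces $F$ to be max-layered, a condition due to Lamaison~\cite{Lam} that can be checked by a finite search. Lin, Ma and Zhou~\cite{LMZ} proved that the two properties are equivalent, and that $\pch(F)$ can be positive and arbitrarily small. These results do not identify the small positive values. As far as we know, no irrational cherry density of a single $3$-graph was known.

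More is known for related parameters. King, Piga, Sales and Sch\"ulke~\cite{KPSS} realized all palette Lagrangians as uniform Tur\'an densities of finite families, and Li and Liu~\cite{LLgeneral} studied the densities of families under general uniformity conditions. For the codegree Tur\'an density, Gao, Pikhurko, Rong and Sun~\cite{GPRS} realized all rationals in $[0,1)$ by finite families, and Xiao and Yang~\cite{XY} obtained values that generate prescribed number fields. Li and Liu~\cite{LLTuring} showed that the classical Tur\'an problem can encode arbitrary computations.

\subsection{Palettes and coordinate-extension degrees}

We write $[n]=\{1,\ldots,n\}$. All hypergraphs are finite, but palettes may be infinite.

\begin{definition}
A \emph{$k$-palette} consists of a non-empty set of \emph{colors} and a set of \emph{admissible} ordered $k$-tuples of colors. Suppose that the $(k-1)$-subsets of a linearly ordered set are colored. The \emph{tuple} of a $k$-set $v_1<\dots<v_k$ has as its $i$th entry the color of the set obtained by deleting $v_i$. A $k$-graph $F$ \emph{admits} a palette if $V(F)$ can be ordered, and its $(k-1)$-subsets colored, so that the tuple of every edge is admissible.
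\end{definition}

A \emph{slot} is a $k$-tuple with one blank position and colors, not necessarily distinct, in the other positions. A color \emph{completes} the slot if writing it in the blank gives an admissible tuple. For a finite palette $\cP$, let $\delta_{k-1}(\cP)$ be the minimum, over all slots, of the proportion of colors that complete the slot. This is the last of Yang's coordinate-extension degrees $\delta_0,\ldots,\delta_{k-1}$~\cite{Yang}. Put
\[
\pi^{\ext}_{k-1}(F)=\sup\{\delta_{k-1}(\cP):\cP\text{ is a finite $k$-palette not admitted by }F\}.
\]
Yang proved that $\pi^{\ext}_{k-1}(F)=0$ exactly when $F$ is max-layered. For $3$-graphs we have (see~\cite[Lemma~2.5]{LMZ})
\begin{equation}\label{eq:lower}
\pi_2^{\ext}(F)\le\pch(F).
\end{equation}

\subsection{Main results}

A real number is \emph{computable in subexponential time} if some algorithm, given $n$, finds a rational within $2^{-n}$ of it in time $2^{o(n)}$. Examples are all real algebraic numbers and all rational multiples of $e$, $\pi$ and $\log 2$.

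\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\beta$ be computable in subexponential time. Suppose that $0<\beta<c$, or that $r<1/(1-\beta)<r+c$ for some integer $r\ge2$. Then there is a $3$-graph $F$ with
\[
\pch(F)=\pi_2^{\ext}(F)=\beta.
\]
\end{theorem}

Thus cherry densities of single $3$-graphs are dense in an interval starting at zero, and they can be transcendental. For irrational $\beta$, no finite palette attains the supremum that defines $\pi_2^{\ext}(F)$. The first range of the theorem carries over to every uniformity, with the same constant.

\begin{theorem}\label{thm:k}
For every $k\ge4$ and every $\alpha\in(0,c)$ that is computable in subexponential time, there is a $k$-graph $F$ with $\pi^{\ext}_{k-1}(F)=\alpha$.
\end{theorem}

Some computability assumption is necessary; see Proposition~\ref{prop:comp}. Our construction is effective, which gives the following contrast with the threshold zero.

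\begin{theorem}\label{thm:undec}
Fix a rational $\alpha\in(0,c)$. No algorithm decides, given a $3$-graph $F$, whether $\pch(F)\ge\alpha$, and none decides whether $\pch(F)=\alpha$. The same is true of $\pi^{\ext}_{k-1}$ for every fixed $k\ge3$.
\end{theorem}

\subsection{Organization and proof outline}

Section~\ref{sec:prelim} passes between hypergraphs and infinite palettes. In Section~\ref{sec:one} we label colors by the elements of a suitable quasigroup. A labelling of a product of palettes then comes from one factor, and this lets one finite palette do the work of any finite list of labelled constraints. Products of obstructions were used to obtain single hypergraphs in~\cite{KKLT,LMZ,XY}, and the quasigroup argument is an instance of Mal'cev's method from universal algebra (see~\cite{BS}).

Section~\ref{sec:machine} writes down the constraints. They force a long chain of colors, each drawn from a rarer set than the last. The pairs of the chain record the run of a Turing machine, in the usual tableau form. The machine prints graphs whose fractional chromatic numbers converge to a prescribed number $u$, and these graphs force one set of colors to have size close to $u$. A palette can interrupt the chain by enlarging another set, but we show that this costs at least as much as it saves. Section~\ref{sec:proofs} proves the three theorems.

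\section{Preliminaries}\label{sec:prelim}

A \emph{homomorphism} $\cA\to\cB$ of palettes is a map of colors that preserves admissible tuples. If $F$ admits $\cA$, it then admits $\cB$. In the product $\cA\times\cB$, a tuple of pairs is admissible if both its projections are. The palette $\rev(\cA)$ is obtained by reading all tuples backwards. A palette is \emph{full} if every slot has a completion. Products of full palettes are full.

\begin{definition}
Let $d>0$. A \emph{$d$-host} is a $3$-palette together with a finitely additive probability measure $\mu$, defined on all sets of colors, such that the completions of every slot have measure at least $d$.
\end{definition}

Hosts are full, and the reverse of a $d$-host is a $d$-host. A finite palette with $\delta_2\ge d$ is a $d$-host under the uniform measure.

A \emph{reduced $3$-graph} on $[N]$ has disjoint non-empty finite vertex classes $V^{ij}$ for $i<j$, and each edge meets $V^{ij}$, $V^{il}$ and $V^{jl}$ for some $i<j<l$. It is \emph{$d$-dense} if, for all $i<j<l$, any two vertices from two of these three classes form edges with at least a $d$-proportion of the third class. It is \emph{$F$-free} if one cannot choose indices $\iota(v)\in[N]$ for $v\in V(F)$, and a vertex of $V^{\iota(u)\iota(v)}$ for each pair $uv$ lying in an edge of $F$, so that the three pairs of every edge of $F$ give an edge.

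\begin{theorem}[{Reiher~\cite[Theorem~3.3]{Reiher}; see also~\cite[Theorem~2.4]{LMZ}}]\label{thm:reiher}
The density $\pch(F)$ is the supremum of those $d$ for which there is an $F$-free $d$-dense reduced $3$-graph on $[N]$ for every $N$.
\end{theorem}

The next proof uses a selection argument of the kind found in~\cite{RRScherry,Lam}.

\begin{lemma}\label{lem:host}
If $0<d<\pch(F)$, then there is a $d$-host that $F$ does not admit.
\end{lemma}

\begin{proof}
Fix $d<d_1<\pch(F)$. Call a finite palette \emph{persistent} if, for every $N$, some $F$-free $d_1$-dense reduced $3$-graph on $[N]$ has vertices $x^{ij}\in V^{ij}$, one for each color $x$ and each $i<j$, such that $x^{jl}y^{il}z^{ij}$ is an edge whenever $(x,y,z)$ is admissible and $i<j<l$. Then $F$ admits no persistent palette. By Theorem~\ref{thm:reiher}, the palette with one color and no triple is persistent.

Let $\cB$ be persistent, and give its slots non-negative weights with sum $1$. We claim that there is a set $\cS$ of slots of weight at least $d$ such that $\cB$ stays persistent when we add a new color completing the slots of $\cS$.

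Fix $n$, and take a reduced $3$-graph witnessing persistence with $N$ very large. In a triple $\{i,j,l\}$ with $i<j$, the pair $ij$ has position $1$, $2$ or $3$ according as $l<i$, $i<l<j$ or $l>j$. Call a slot \emph{relevant} to $l$ if its blank is in this position. A vertex $v\in V^{ij}$ \emph{fills} such a slot at $l$ if it forms an edge with the two vertices that represent the colors of the slot in this triple. For an $n$-set $I\subseteq[N]$ and $i<j$ in $I$, call $\cS$ \emph{good} if some $v\in V^{ij}$ fills, at every $l\in I\setminus\{i,j\}$, all slots of $\cS$ relevant to $l$. By Ramsey's theorem there is a large set $J$ such that, for $I\subseteq J$, the family of good sets depends only on the ranks of $i$ and $j$ in $I$.

Choose $i<j$ in $J$ that split the rest of $J$ into three large intervals, and choose a random index from each interval. A random $v\in V^{ij}$ fills, at these three indices, slots of expected total weight at least $d_1$. Fix a vertex $v$ for which this expectation is at least $d_1$. In each interval, discard every index at which the set of slots filled by $v$ is shared by fewer than $n$ indices of that interval. The number of discarded indices does not grow with $|J|$. Hence three remaining indices, one from each interval, give a set $\cS$ of weight at least $d$. We can build an $n$-set in which $i$ and $j$ have any prescribed ranks, using only indices that behave like these three. So $\cS$ is good for all ranks, and any $n$-subset of $J$ carries the extended palette. One set $\cS$ works for infinitely many $n$, which proves the claim.

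Apply the claim repeatedly, so that every rational weighting of finitely many slots is treated at some stage. The union is a countable palette not admitted by $F$. Enumerate its slots. By the minimax theorem, there is a finitely supported probability measure $\mu_n$ under which each of the first $n$ slots has completions of measure at least $d$. Let $\mu$ be the limit of the $\mu_n$ along a non-principal ultrafilter.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\cR$ be a $k$-palette whose colors form a probability space and whose set of admissible tuples is measurable. Suppose that the completions of every slot have measure at least $\alpha$. If $F$ does not admit $\cR$, then $\pi^{\ext}_{k-1}(F)\ge\alpha$.
\end{lemma}

\begin{proof}
Sample $n$ independent colors and pull $\cR$ back to a palette on $[n]$. This palette maps to $\cR$, so $F$ does not admit it. By Hoeffding's inequality and a union bound over its $kn^{k-1}$ slots, it has $\delta_{k-1}\ge\alpha-O(\sqrt{(\log n)/n})$ with positive probability.
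\end{proof}

The palette separation theorems of~\cite{KPSS,KKLT} turn a finite palette into a hypergraph. We need a version in which the palette to be avoided is infinite. We use the Ne\v set\v ril--R\"odl theorem~\cite{NR}: for finite linearly ordered relational structures $X,Y$ and an integer $s$, there is such a structure $Z$ in which every $s$-coloring of the copies of $X$ is constant on the copies inside some copy of $Y$.

\begin{lemma}\label{lem:ramsey}
Let $\cG$ be a finite $k$-palette, let $N\ge k$, and let $s\ge1$. There is a $k$-graph $F$ that admits the disjoint union $\cG\sqcup\rev(\cG)$ and has the following property. Suppose that $F$ admits a palette $\cR$ whose colors are split into $s$ classes. Then there is a map $\theta$ from the colors of $\cG$ to these classes such that:
\begin{itemize}
\item[$(\ast)$] for every coloring $\chi$ of $\binom{[N]}{k-1}$ by colors of $\cG$, there is a coloring $\varphi$ by colors of $\cR$ with $\varphi(S)\in\theta(\chi(S))$ for all $S$, in which every $k$-set with an admissible $\chi$-tuple has an admissible $\varphi$-tuple.
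\end{itemize}
In particular, $\theta$ sends each admissible tuple of $\cG$ to the classes of an admissible tuple of $\cR$.
\end{lemma}

\begin{proof}
Put $\cG^+=\cG\sqcup\rev(\cG)$. Let $Y$ be a finite ordered set whose $(k-1)$-subsets are colored from $\cG^+$, and which contains every such colored set of size $N$. Apply the Ne\v set\v ril--R\"odl theorem once for each isomorphism type of a pair or a $(k-1)$-set. We obtain a colored ordered set $Z$ such that, for every coloring of its pairs and $(k-1)$-sets with $2s$ new colors, there is a copy of $Y$ on which the new color depends only on the type. Let the edges of $F$ be the $k$-subsets of $Z$ with an admissible tuple.

Suppose that an order $\prec$ and a coloring $\varphi$ show that $F$ admits $\cR$. Record for each pair whether $\prec$ agrees with the order of $Z$, and for each $(k-1)$-set the class of its $\varphi$-color. Pass to a copy of $Y$ as above. On this copy the two orders are equal or opposite. For $k\ge4$ this holds because all pairs have one type. For $k=3$, suppose that the orders agree on pairs of color $x$ and disagree on pairs of color $y$. Then three elements $u<v<w$ with $uv,vw$ of color $x$ and $uw$ of color $y$ form a cycle of $\prec$, which is impossible.

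If the orders are equal, let $\theta$ record the classes of the colors of $\cG$, and embed $([N],\chi)$ in $Y$ increasingly. If they are opposite, use the colors of $\rev(\cG)$ and embed decreasingly. In both cases $(\ast)$ follows.
\end{proof}

\section{From labelled constraints to one palette}\label{sec:one}

All palettes in this section and the next are $3$-palettes.

\subsection{Sorts and labels}

We introduce fifteen symbols, called \emph{main sorts}, each with a position. The sorts $S_0,S_2,S_4,U$ have position $1$, the sorts $S_1,S_3,S_5$ have position $2$, and the sorts $A_0,\ldots,A_5,B,R$ have position $3$. The \emph{main lines} are
\[
\{S_j,S_{j+1},A_j\}\quad(j\in\Z_6),\qquad\{S_0,S_3,R\},\qquad\{U,S_3,B\}.
\]
Each main sort $\sigma$ comes with a positive integer $r(\sigma)$. These are absolute constants, specified in Section~\ref{sec:machine}.

For each main sort $\sigma$ we add five new sorts with the same value of $r$. Together with $\sigma$ they are named $\sigma_i,\sigma_i'$ for $i\in[3]$, where $\sigma_i$ and $\sigma_i'$ have position $i$. They carry four \emph{auxiliary lines}, each with an equation in $\Z_{r(\sigma)}$:
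\begin{equation}\label{eq:pasch}
\begin{aligned}
(\sigma_1,\sigma_2,\sigma_3)&:\ s_1+s_2+s_3=1,&\qquad
(\sigma_1,\sigma_2',\sigma_3')&:\ -s_1+s_2+s_3=0,\\
(\sigma_1',\sigma_2,\sigma_3')&:\ s_1-s_2-s_3=0,&
(\sigma_1',\sigma_2',\sigma_3)&:\ -s_1-s_2-s_3=0.
\end{aligned}
\end{equation}
Each of the six sorts appears once with each sign. Every line has one sort in each position, and we always order it accordingly. Two lines share at most one sort.

For a binary operation, written as juxtaposition, put $M(y,x,z)=(y(xx))(xz)$.

\begin{lemma}\label{lem:Q}
For every sufficiently large $m\equiv3\pmod6$, we can identify the sorts with distinct elements of $Q=\Z_m$ and define a binary operation on $Q$ such that:
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item $xy=yx$, $x(xy)=y$ and $xx=x+1$ for all $x,y$;
\item the product of two sorts of a line is the third;
\item the only equivalence relations compatible with the operation are equality and $Q^2$;
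\item $M(y,x,z)\ne M(z,x,y)$ for some $x,y,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the complete graph on $\Z_m$ minus the cycle formed by the pairs $\{x,x+1\}$. Its degrees are even and its number of edges is divisible by $3$. A triangle decomposition of $\Gamma$, together with the multisets $\{x,x,x+1\}$, covers each pair of possibly equal elements exactly once. Taking $xy$ to be the third element gives (Q1).

We prescribe some edge-disjoint triangles of $\Gamma$. First, we place the lines on elements that are far apart from each other and from $0$ and $1$. This gives (Q2). Second, using further such elements, we prescribe
\[
\{y,1,a_1\},\ \{0,z,a_2\},\ \{a_1,a_2,a_3\},\ \{z,1,a_4\},\ \{0,y,a_5\},\ \{a_4,a_5,a_6\}.
\]
Then $M(y,0,z)=a_3\ne a_6=M(z,0,y)$. Third, for each divisor $t$ of $m$ with $1<t<m$, we prescribe on unused elements a triangle $\{x,x+t,w\}$ with $w\not\equiv x+1\pmod t$. There are $O(\sqrt m)$ divisors, so this can be done greedily.

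Deleting the prescribed triangles preserves both divisibility conditions and leaves minimum degree $m-O(1)$. Every sufficiently large $m$-vertex graph with these divisibility conditions and minimum degree at least $0.95m$ has a triangle decomposition~\cite{BKLO,Dross}. So our triangles extend to a decomposition of $\Gamma$.

A compatible equivalence relation is invariant under $x\mapsto xx=x+1$, so it is congruence modulo a divisor $t$ of $m$. If $1<t<m$, the triangle prescribed for $t$ gives $w=(x+t)x\equiv xx=x+1$, a contradiction. This proves (Q3).
\end{proof}

From now on we call all elements of $Q$ sorts. The elements not named above get $r(\sigma)=1$ and position $1$. A \emph{label} is a pair $(\sigma,s)$ with $\sigma\in Q$ and $s\in\Z_{r(\sigma)}$. There are $m+K$ labels, where $K$ does not depend on $m$.

\begin{definition}
A \emph{labelling} of a palette gives each color $x$ a label $(\lambda(x),s(x))$ so that every admissible triple $(x,y,z)$ satisfies two conditions. First, $\lambda(x)\lambda(y)=\lambda(z)$. Second, if $(\lambda(x),\lambda(y),\lambda(z))$ is an auxiliary line, then $(s(x),s(y),s(z))$ solves its equation. We call $\lambda(x)$ the \emph{sort} of $x$ and $s(x)$ its \emph{index}.
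\end{definition}

\begin{lemma}\label{lem:spread}
In a labelled $d$-host, the colors with any given label have measure at least $d$.
\end{lemma}

\begin{proof}
A completion of $(x,x,\cdot)$ has sort $\lambda(x)+1$, so all sorts occur. Consider six sorts as in \eqref{eq:pasch}, and for each of them the set of indices that occur. Let $I,I',I''$ be these sets for one line, each multiplied by its sign in the equation. By fullness, the sum of any two of them is contained in a translate of the negative of the third. Hence $|I|=|I'|=|I''|=|I+I'|$. It follows that $I$ is invariant under the subgroup generated by $I'-I'$, and so $I$ and $I'$ are cosets of this subgroup. Thus all six sets are cosets of one subgroup. The four equations hold for these cosets, and their sum shows that the subgroup contains $1$. So all labels occur.

Finally, each label is the only one possible for the completions of a suitable slot. For a sort with $r=1$, take any slot whose two sorts have the right product. For any other sort, use an auxiliary line.
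\end{proof}

Let $\xi$ be a label whose sort has position $3$. Colors $x,y$ are \emph{joined through $\xi$} if the three sorts form a main line and some color with label $\xi$ forms an admissible triple with $x$ and $y$, in the order of that line.

A \emph{diagram} is a finite simple graph with labels on its vertices and edges, such that the sorts of each edge and its two ends form a main line, with the edge in position $3$. It \emph{occurs} in a labelled palette if its vertices can be mapped, not necessarily injectively, to colors with the same labels, so that the ends of each edge are joined through the label of that edge. Let $\cD$ be a finite set of diagrams. A labelling is \emph{$\cD$-free} if no member of $\cD$ occurs.

\subsection{Products and bounded obstructions}

\begin{lemma}\label{lem:factor}
Let $\cA$ and $\cB$ be full. In every labelling of $\cA\times\cB$, the sort $\lambda(a,b)$ depends only on $a$ or only on $b$.
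\end{lemma}

\begin{proof}
We first show that, for all $a,a',b,b'$,
\begin{equation}\label{eq:malcev}
\lambda(a',b')=M(y,x,z),\quad\text{where } y=\lambda(a',b),\ x=\lambda(a,b),\ z=\lambda(a,b').
\end{equation}
By fullness, choose $a_1,a_2$ such that $(a,a_1,a)$ and $(a_2,a_1,a')$ are admissible in $\cA$. Choose $b_1,b_2$ such that $(b,b_1,b)$ and $(b,b_2,b')$ are admissible in $\cB$. The four products of these triples give, in turn,
\[
\lambda(a_1,b_1)=xx,\qquad\lambda(a_2,b)=y(xx),\qquad\lambda(a_1,b_2)=xz,\qquad\lambda(a',b')=(y(xx))(xz).
\]
This is \eqref{eq:malcev}. Exchanging the two factors gives $\lambda(a',b')=M(z,x,y)$ as well.

Let $\Omega\subseteq Q^3$ be the set of all triples $(y,x,z)$ that arise in \eqref{eq:malcev}. By fullness, $\Omega$ is closed under coordinatewise multiplication, and hence under $M$. All sorts occur, so $\Omega$ contains every $(x,x,x)$. By (Q1) we have $M(y,x,x)=y$ and $M(x,x,z)=z$.

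The relation $E=\{(y,x):(y,x,x)\in\Omega\}$ is reflexive and compatible with the operation. Applying $M$ to $(y,y),(y,x),(x,x)$ shows that it is symmetric, and applying $M$ to $(x,y),(y,y),(y,z)$ shows that it is transitive. Suppose that $\lambda$ depends on both coordinates. Then $E$ is not equality, so $E=Q^2$ by (Q3). In the same way, every $(x,x,z)$ lies in $\Omega$. Applying $M$ to $(y,x,x),(x,x,x),(x,x,z)$ now gives $\Omega=Q^3$. Hence $M(y,x,z)=M(z,x,y)$ for all $x,y,z$, contrary to (Q4).
\end{proof}

\begin{lemma}\label{lem:product}
If $\cA$ and $\cB$ are full and $\cA\times\cB$ has a $\cD$-free labelling, then so does $\cA$ or $\cB$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factor}, we may assume that the sort of $(a,b)$ is a function $\lambda(a)$. Fix an admissible triple $(b_1,b_2,b_3)$ of $\cB$. Give a color $a$ of $\cA$ the label of $\hat a=(a,b_i)$, where $i$ is the position of $\lambda(a)$. The condition on sorts holds in $\cA$, because every admissible triple lifts to the product. If the sorts of an admissible triple form a line, in its order, then $a\mapsto\hat a$ sends it to an admissible triple with the same labels. So the equations hold in $\cA$, and a diagram that occurs in $\cA$ also occurs in the product.
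\end{proof}

\begin{lemma}\label{lem:bounded}
There is a number $n_0$, computable from $m$, $\cD$ and a positive rational lower bound on $d$, such that every $d$-host with no $\cD$-free labelling has a subpalette with at most $n_0$ colors and no $\cD$-free labelling.
\end{lemma}

\begin{proof}
Choose colors $z_1,\ldots,z_m$ such that each $(z_i,z_i,z_{i+1})$ is admissible. Every labelling of these colors uses all sorts. For $l\in[m]$ and distinct positions $i,j$, let $N_{l,i,j}(x)$ be the set of completions of the slot with $x$ in position $i$ and $z_l$ in position $j$. Choose a maximal set $X_{l,i,j}$ of colors for which these sets are pairwise disjoint. It has at most $1/d$ members. For each color $x$, choose $x^*\in X_{l,i,j}$ with $N_{l,i,j}(x)\cap N_{l,i,j}(x^*)\ne\varnothing$. Call two colors \emph{alike} if they receive the same choices for all $(l,i,j)$. There are at most $d^{-6m}$ classes of alike colors. Let $\rho(x)$ be a fixed representative of the class of $x$.

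Let $Z(x)$ consist of the $z_l$, the colors $x$ and $\rho(x)$, their chosen colors $x^*$, and one witness for each of the non-empty intersections involved. This set has bounded size. We claim that every labelling of the subpalette on $Z(x)$ gives $x$ and $\rho(x)$ the same label. Indeed, $x$ and $x^*$ complete a common slot, as do $\rho(x)$ and $x^*$, so all three have the same sort. If this sort has more than one index, choose $(l,i,j)$ so that the common slots belong to an auxiliary line. Its equation shows that the indices are equal too.

For each assignment $\theta$ of labels to the representatives, $\theta\circ\rho$ is not a $\cD$-free labelling of the host. This is witnessed on a set $W_\theta$ of bounded size. Take the subpalette on the representatives and all sets $Z(x)$ with $x\in\bigcup_\theta W_\theta$. Any labelling of it agrees on $W_\theta$ with $\theta\circ\rho$, where $\theta$ is its restriction to the representatives. So it has no $\cD$-free labelling.
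\end{proof}

\begin{proposition}\label{prop:one}
For every $\cD$ and $\alpha>0$, there is a finite palette $\cH$ with no $\cD$-free labelling that maps homomorphically to every $\alpha$-host with no $\cD$-free labelling. It can be computed from $Q$, $\cD$ and a positive rational lower bound on $\alpha$.
\end{proposition}

\begin{proof}
List the palettes $\cB_1,\ldots,\cB_s$ with at most $n_0$ colors and no $\cD$-free labelling. Obtain $\cB_i^+$ from $\cB_i$ by adding a new completing color for every slot, and repeating this countably many times. Then $\cB_i^+$ is full, and every homomorphism from $\cB_i$ to a full palette extends to $\cB_i^+$.

By Lemma~\ref{lem:product} and induction, $\cB_1^+\times\dots\times\cB_s^+$ has no $\cD$-free labelling. There are finitely many labels, so by compactness some finite subpalette $\cH$ has none, and a search will find it. By Lemma~\ref{lem:bounded}, each host in question contains some $\cB_i$. The projection $\cH\to\cB_i^+$ then gives a homomorphism from $\cH$ to that host.
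\end{proof}

\section{A palette that computes}\label{sec:machine}

In this section we prove the following statement.

\begin{proposition}\label{prop:machine}
There is a constant $0<c\le1/3$ such that, for every $\alpha\in(0,c)$ that is computable in subexponential time, we can choose $m$ and a finite set $\cD$ of diagrams with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some palette $\cP$ satisfying the hypotheses of Lemma~\ref{lem:sample} with this $\alpha$ has a $\cD$-free labelling.
\item No $d$-host with $d>\alpha$ has a $\cD$-free labelling.
\end{enumerate}
\end{proposition}

\subsection{The graphs and the machine}

Let $p_1<\dots<p_\tau$ be the first $\tau\ge2$ primes, and put $P=p_1\cdots p_\tau$.

\begin{lemma}\label{lem:graphs}
Let $g\ge1$ and let $\rho\ge3\tau$ be a multiple of $P^{-g}$. There is a graph with at most $\rho p_\tau^g$ vertices such that:
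\begin{enumerate}[label=\textup{(\alph*)}]
\item its vertices can be given subsets of $[0,\rho)$ of Lebesgue measure $1$, with adjacent vertices receiving disjoint sets;
\item if its vertices are given sets of size at least $1$ in a finitely additive measure, with adjacent vertices receiving disjoint sets, then the union has size at least $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $a\ge2n$, the circular clique $K_{a/n}$ has vertex set $\Z_a$, and two vertices are adjacent if their cyclic distance is at least $n$. It satisfies (a) with $a/n$ in place of $\rho$: use unit arcs on a circle of length $a/n$. Its independence number is $n$, so it also satisfies (b) with $a/n$ in place of $\rho$.

By partial fractions, $\rho=z+\sum_i a_i/p_i^g$ with integers $z$ and $a_i$ such that $2\le a_i/p_i^g<3$. Then $z\ge0$. Take a clique on $z$ vertices and the graphs $K_{a_i/p_i^g}$, and join all pairs of vertices from different graphs.
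\end{proof}

Let $u\in[3\tau+1,3\tau+7)$ be computable in subexponential time. For each $g\ge1$, compute a multiple $\rho_g$ of $P^{-g}$ with $u-3P^{-g}\le\rho_g\le u$, and let $G_g$ be the graph of Lemma~\ref{lem:graphs} for $\rho_g$. Place $G_1,G_2,\ldots$ on consecutive blocks of positive integers. The graphs $G_1,\ldots,G_g$ use only numbers up to $2(3\tau+7)p_\tau^g$.

Fix a universal Turing machine with one tape, whose cells are $0,1,2,\ldots$. Its input is a program that prints pairs of distinct positive integers. When the simulated program prints $(\ell,\ell')$, the machine puts a red mark on cell $\ell$ and a blue mark on cell $\ell'$, on a separate track, and then erases both. The pair is \emph{displayed} while both marks are present. We include the marks, the head and its state in the \emph{tape symbols}, which form a fixed finite set $\Lambda$. Cell $0$ always holds an end marker. For $\ell\ge1$, the symbol in cell $\ell$ at time $n+1$ is a fixed function $\Phi$ of the symbols in cells $\ell-1,\ell,\ell+1$ at time $n$.

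We run the machine on a program that prints the edges of $G_1,G_2,\ldots$ in this order. Choose $L\ge1$ so that all cells $\ell\ge L$ are blank at time $0$. Computing $\rho_g$ takes time $2^{o(g)}$, and the simulation has polynomial overhead. Hence all edges of $G_g$ have been displayed by time $O(p_\tau^{Dg})$. Here $D$ is absolute, while the implied constant may depend on $\tau$ and the program.

Since $P\ge2^\tau$ and $p_\tau$ grows polynomially, we can fix an absolute $\tau$ such that $b=\lfloor P/6\rfloor$ satisfies $b>p_\tau^D$ and $b\ge4(3\tau+7)p_\tau$. Then:
\begin{itemize}
\item the vertices of $G_g$ are at most $b^g/2$, and $\rho_g\ge u-(2b)^{-g}$;
\item there is a $g_0$ such that, for all $g>g_0$, every edge of $G_g$ is displayed before time $b^g/2$.
\end{itemize}

Put $q=2b+1$ and $\Sigma=\Lambda\times\{\bot,0,\ldots,b-1\}$. The second entry of a member of $\Sigma$ is its \emph{counter}. We set
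\[
r(S_0)=q+2,\qquad r(S_j)=q+1\ (j\ne0),\qquad r(A_j)=q+1,\qquad r(B)=2,\qquad r(U)=1,
\]
and $r(R)=|\Sigma|$, and we identify the labels of sort $R$ with $\Sigma$. This fixes the absolute constant $K$. Given a small $\alpha>0$, we choose $m\equiv3\pmod6$ and $u\in[3\tau+1,3\tau+7)$ with
\begin{equation}\label{eq:alpha}
1/\alpha=m+K-1+u.
\end{equation}
Let $c\le1/3$ be so small that Lemma~\ref{lem:Q} applies to $m$ whenever $\alpha<c$. If $\alpha$ is computable in subexponential time, then so is $u$.

We call the integers $n\ge0$ \emph{rounds}. The rounds $n<b$ form generation $1$. A round $n\ge b$ has \emph{parent} $p(n)=\lfloor n/b\rfloor-1$ and lies in the generation after that of its parent. Write $g(n)$ for the generation of $n$. The generations are consecutive intervals, and generation $g$ has $b^g$ rounds.

\subsection{The rules}

Consider a labelled palette. A color of sort $S_j$ is \emph{active} if its index is not $0$. Let $S_j^*$ be the set of colors of sort $S_j$ with index in $[q]$. A color with label $(S_0,q+1)$ is a \emph{start}.

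For an active color $x$ of sort $S_j$ and $i\in[q]$, let $f_i(x)$ be the set of colors joined to $x$ through $(A_j,i)$. For $y\in S_{j+1}^*$ we write
\[
x\to y\ \text{ if } y\in f_i(x)\text{ for some } i\ne s(y),\qquad\qquad
x\rightsquigarrow y\ \text{ if } y\in f_{s(y)}(x).
\]
We call $x\to y$ a \emph{link}, and write $x\to^ty$ if a path of $t$ links leads from $x$ to $y$. A \emph{chain} is a path of links $v_0\to v_1\to\cdots$ in which $v_0$ is a start.

For active colors $x,y$ of sorts $S_0,S_3$, a \emph{reading} of $(x,y)$ is a member of $\Sigma$ through which they are joined. For an active color $y$ of sort $S_3$, let $h(y)$ be the set of colors joined to $y$ through $(B,1)$; these have sort $U$. We impose the following rules.

\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item If $x$ is active of sort $S_j$, then $f_i(x)\subseteq S_{j+1}^*$ for all $i\in[q]$.
\item In a chain, there is no $y$ with $v_t\rightsquigarrow y$ when $t<6b$.
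\item In a chain, every reading of $(v_{6b},v_3)$ has counter $0$. Suppose that $(x,y)$ has a reading with counter $i\ne\bot$ and that $x\to^6x'$. If $i<b-1$, then every reading of $(x',y)$ has counter $i+1$. If $i=b-1$ and $y\to^6y'$, then every reading of $(x',y')$ has counter $0$.
\item Suppose that $y_0\to\dots\to y_5$ and that $(x,y_3)$ has a reading with counter different from $\bot$. If $0\le j\le5$, $x\to^jx'$ and $y_j\to z$, then $x'\rightsquigarrow z$ fails.
\item Readings have the following tape symbols. In a chain, every reading of $(v_0,v_{6\ell+3})$ with $\ell<L$ has the initial symbol of cell $\ell$, and every reading of a pair $(x,v_3)$ has the end marker. If $x$ is a start and $y$ ends a path of $6L$ links, then every reading of $(x,y)$ has the blank symbol. If $x\to^6x'$ and $y_-\to^6y\to^6y_+$, and if $(x,y_-),(x,y),(x,y_+)$ have readings with tape symbols $a_-,a,a_+$, then every reading of $(x',y)$ has tape symbol $\Phi(a_-,a,a_+)$.
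\item We have $h(y)\cap h(y')=\varnothing$ in two cases. The first is that, for some $x$, the pair $(x,y)$ has a reading with the red mark and $(x,y')$ has one with the blue mark. The second is that $y=v_{6\ell+3}$ and $y'=v_{6\ell'+3}$ in a chain, where $\ell\ell'$ is an edge of one of $G_1,\ldots,G_{g_0}$.
\end{enumerate}

A violation of a rule involves a bounded number of colors. Represent the colors named in it, and the inner colors of its paths, by separate vertices. Then no pair of vertices has to be joined twice, so the violation is the occurrence of a diagram. Let $\cD$ be the finite set of all these diagrams. A labelling is $\cD$-free exactly when it obeys (R1)--(R6).

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:machine}(i)]
For each label other than $(U,0)$, take a copy of $[0,1)$ as the set of colors with that label. For $(U,0)$ take a copy of $[0,u)$. By \eqref{eq:alpha} the total measure is $1/\alpha$, so it suffices to give every slot completions of measure at least $1$.

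We give each active color a \emph{level}. Starts have level $0$. For $0\le j\le5$ and $i\in[q]$, split the colors with label $(S_{j+1},i)$ into intervals, one of length $(2b)^{-g(n)}$ for each round $n$, and give that interval level $6n+j+1$. This is possible because $\sum_gb^g(2b)^{-g}=1$. By Lemma~\ref{lem:graphs}(a), there are sets $I_\ell\subseteq[0,u)$ of measure $1$, for $\ell\ge0$, that are disjoint along the edges of all the graphs $G_g$.

Admissibility will not depend on the order of a triple. We require that the product of two of its sorts is the third. If the three sorts do not form a line, there is no further condition. On an auxiliary line we require its equation. In both cases every slot is completed by a whole label class. The main lines are treated as follows.

\emph{The line $\{S_j,S_{j+1},A_j\}$.} Let $x,y,a$ have these three sorts. The triple is admissible if $s(x)=0$ or $s(a)=0$. Otherwise let $x$ have level $6n+j$. Then the triple is admissible if and only if $y\in S_{j+1}^*$ and one of the following holds:
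\begin{itemize}
\item $s(y)\ne s(a)$ and $y$ has level $6n+j+1$;
\item $s(y)=s(a)$, $n\ge b$, and $y$ does not have level $6p(n)+j+1$.
\end{itemize}
A slot missing $x$ or $a$ is completed by the class of index $0$. Consider a slot missing $y$ with $s(x),s(a)\ne0$. The first option has measure $(q-1)(2b)^{-g(n)}=(2b)^{1-g(n)}$. This is $1$ if $n<b$. If $n\ge b$, the second option has measure $1-(2b)^{1-g(n)}$, and the total is again $1$.

\emph{The line $\{S_0,S_3,R\}$.} Let $x,y,a$ have these sorts. The triple is admissible if $x$ or $y$ is inactive. If they have levels $6n$ and $6\ell+3$, it is admissible for exactly one label of $a$. The tape symbol of this label is that of cell $\ell$ at time $n$. Its counter is $n\bmod b$ if $n\ge b$ and $\ell=p(n)$, and is $\bot$ otherwise. Every slot is completed by a whole label class.

\emph{The line $\{U,S_3,B\}$.} Let $z,y,a$ have these sorts. The triple is admissible if $s(y)=0$ or $s(a)=0$. Otherwise $y$ has a level $6\ell+3$, and we require $z\in I_\ell$. Again every slot has completions of measure at least $1$.

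It remains to check the rules. A link raises the level by exactly one, so the color $v_t$ of a chain has level $t$. Rules (R1) and (R2) hold by definition. Rules (R3) and (R5) hold because the readings are the true counters and tape symbols. In (R4), the counter shows that $x$ and $y_3$ have levels $6n$ and $6p(n)+3$ for some $n\ge b$. Then $x'$ has level $6n+j$ and $z$ has level $6p(n)+j+1$, so $x'\rightsquigarrow z$ fails. Finally, $h(y)=I_\ell$ when $y$ has level $6\ell+3$, and the machine displays only edges. This gives (R6).
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:machine}(ii)]
Consider a $d$-host with a $\cD$-free labelling. For a set $X$ of colors write $|X|=\mu(X)/d$, and let $U$ also denote the set of colors of sort $U$. By Lemma~\ref{lem:spread}, every label class has size at least $1$. Each of the sets $f_i(x)$ and $h(y)$ contains all completions of some slot, so it has size at least $1$. Every pair of active colors of sorts $S_0,S_3$ has a reading. Put $e=\max_j|S_j^*|-q\ge0$. Adding the sizes of all label classes gives
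\[
1/d\ge m+K-1+e+|U|.
\]
By \eqref{eq:alpha}, it is enough to prove that $e+|U|\ge u$.

\medskip\noindent\textbf{Claim.} If $g=1$ or $e<(2b)^{1-g}$, then $|U|\ge u-(2b)^{-g}$.\medskip

We first build a chain. Let $v_0$ be a start. Suppose that $v_0,\ldots,v_t$ have been chosen, where $t=6n+j$ with $0\le j\le5$ and $g(n)\le g$. Put
\[
W_t=\{y:v_t\to y\}\quad\text{and}\quad O_t=\{y:v_t\rightsquigarrow y\}.
\]
We show by induction on $t$ that $W_t\ne\varnothing$ and
\begin{equation}\label{eq:W}
|W_t|\ge(2b)^{1-g(n)}-e.
\end{equation}
We can then take any $v_{t+1}\in W_t$.

By (R1), each member of $f_i(v_t)$ lies in $O_t$ if its index is $i$, and in $W_t$ otherwise. Summing over $i\in[q]$ gives
\begin{equation}\label{eq:count}
q\le\sum_{i=1}^q|f_i(v_t)|\le2b\,|W_t|+|O_t|.
\end{equation}
If $n<b$, then $O_t=\varnothing$ by (R2), and so $|W_t|>1$.

Now let $n\ge b$. By (R3) and induction on $n'$, every reading of $(v_{6n'},v_{6p(n')+3})$ has counter $n'\bmod b$ for $b\le n'\le n$. All these colors have been chosen, since $p(n')<n'$. Put $t'=6p(n)+j$. Rule (R4), applied with $x=v_{6n}$ and $y_i=v_{6p(n)+i}$, shows that $O_t$ and $W_{t'}$ are disjoint. Both lie in $S_{j+1}^*$, so $|O_t|\le q+e-|W_{t'}|$. By \eqref{eq:count} and the induction hypothesis,
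\[
2b\,|W_t|\ge|W_{t'}|-e\ge(2b)^{2-g(n)}-2e.
\]
This gives \eqref{eq:W}. Its right side is positive, because $2\le g(n)\le g$ and $e<(2b)^{1-g}$.

The first $g$ generations contain at least $b^g$ rounds, so the chain reaches $v_{6b^g}$. By (R5) and induction on $n$, whenever $n+\ell<b^g$, every reading of $(v_{6n},v_{6\ell+3})$ has the tape symbol of cell $\ell$ at time $n$. Let $\ell\ell'$ be an edge of $G_g$, so that $\ell,\ell'\le b^g/2$. If $g>g_0$, this edge is displayed at a time $n<b^g/2$, and the first case of (R6) applies with $x=v_{6n}$. If $g\le g_0$, the second case applies. In both cases $h(v_{6\ell+3})$ and $h(v_{6\ell'+3})$ are disjoint. Lemma~\ref{lem:graphs}(b) gives $|U|\ge\rho_g\ge u-(2b)^{-g}$, proving the claim.

If $e=0$, the claim applies to every $g$, so $|U|\ge u$. If $e>0$, apply it to the least $g\ge1$ with $e\ge(2b)^{-g}$. This gives $|U|\ge u-e$, as required.
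\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Let $\alpha\in(0,c)$ be computable in subexponential time. Take $\cD$ and $\cP$ from Proposition~\ref{prop:machine}, normalize the measure on $\cP$, and take $\cH$ from Proposition~\ref{prop:one}. Then
\begin{equation}\label{eq:H}
\text{$\cH$ has no $\cD$-free labelling, and $\cH$ maps to every $d$-host with $d>\alpha$.}
\end{equation}
Let $N$ exceed by $k$ the largest number of vertices of a diagram in $\cD$.

For the second range of Theorem~\ref{thm:main} we use the map $x\mapsto1/(2-x)$. Ai, Ding, Liu and Yang~\cite{ADLY} showed that it preserves the set of codegree Tur\'an densities, and we adapt their construction to palettes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\beta<c$, put $r=1$. In either case define $\alpha$ by $1/(1-\beta)=1/(1-\alpha)+r-1$. Then $\alpha\in(0,c)$, and $\alpha$ is computable in subexponential time. Put $\alpha_1=\alpha$ and $\alpha_{i+1}=1/(2-\alpha_i)$, so that $\alpha_r=\beta$.

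Let $\cR_1=\cP$. Obtain $\cR_{i+1}$ from $\cR_i$ by adding a color $y_{i+1}$ and admitting all triples that contain it once or twice. Give $y_{i+1}$ measure $1-\alpha_{i+1}$, and scale the old measure by $\alpha_{i+1}$. Since $1-\alpha_{i+1}+\alpha_i\alpha_{i+1}=\alpha_{i+1}$, every slot of $\cR_i$ has completions of measure at least $\alpha_i$, for each $i$.

Let $\cG_1=\cH$. Obtain $\cG_{i+1}$ from $\cG_i$ as follows: for each color $x$, add a new copy of $\cG_i$ and the triples $(x,x,z)$ for all $z$ in that copy. Then $\cG_i$ maps to every $d$-host with $d>\alpha_i$. This holds for $i=1$ by \eqref{eq:H}. If $d>\alpha_{i+1}$, first map $\cG_i$ to the host. The completions of a slot $(x,x,\cdot)$ have measure $\nu\ge d$. With the normalized measure they form a $d'$-host, where $d'=1-(1-d)/\nu\ge2-1/d>\alpha_i$. So each further copy of $\cG_i$ can be mapped there.

Split the colors of $\cR_r$ into the label classes of $\cP$ and the singletons $\{y_i\}$. Let $F$ be given by Lemma~\ref{lem:ramsey} for $\cG_r$. Both $\cG_r$ and its reverse map to every $d$-host with $d>\beta$, so $F$ admits all these hosts. Lemma~\ref{lem:host} gives $\pch(F)\le\beta$.

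Suppose that $F$ admits $\cR_r$, and let $\theta$ be as in Lemma~\ref{lem:ramsey}. If $r\ge2$, some copy of $\cG_{r-1}$ avoids the class $\{y_r\}$ under $\theta$. Indeed, if a color $x$ of the first copy is sent there, then the copy attached to $x$ avoids it, because $(y_r,y_r,y_r)$ is not admissible. Repeating this, we find a copy of $\cH$ that $\theta$ sends to label classes of $\cP$. As $\theta$ sends admissible triples to the classes of admissible triples, it is a labelling of this copy. By \eqref{eq:H}, some diagram $J\in\cD$ occurs in it.

Place $J$ in $[N]$, with the vertices of position $2$ first and those of position $1$ next, and let $z$ be a later element. For each vertex $v$ of $J$, let $\chi(vz)$ be its image in $\cH$. For each edge $vw$, let $\chi(vw)$ be the third color of an admissible triple that witnesses this edge. This is well defined because $J$ is simple. Color the other pairs arbitrarily. For each edge $vw$, the set $\{v,w,z\}$ has an admissible $\chi$-tuple. If $\varphi$ is given by $(\ast)$, then $v\mapsto\varphi(vz)$ is an occurrence of $J$ in $\cP$. This is a contradiction.

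So $F$ does not admit $\cR_r$. By Lemma~\ref{lem:sample} and \eqref{eq:lower}, $\beta\le\pi_2^{\ext}(F)\le\pch(F)\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
A color of $\cR$ is a color of $\cP$ together with a \emph{kind} in $\{0,1,2\}$, the three kinds being equally likely. A tuple $(x_1,\ldots,x_k)$ is admissible unless one of the following holds:
\begin{itemize}
\item $x_4,\ldots,x_k$ all have kind $0$, and $(x_1,x_2,x_3)$ does not project to an admissible triple of $\cP$;
\item $x_1$ has non-zero kind, and $x_2,\ldots,x_k$ all have the same non-zero kind.
\end{itemize}
A blank in a position $i\ge4$ is completed by every color of a non-zero kind different from that of $x_2$. Consider a blank in one of the first three positions. If $x_4,\ldots,x_k$ all have kind $0$, its completions have measure at least $\alpha$. Otherwise every color of kind $0$ completes it. As $\alpha\le1/3$, all slots have completions of measure at least $\alpha$.

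Let $\cG$ have two colors $y,z$, the tuple $(z,y,\ldots,y)$, and two disjoint copies $\cH_y,\cH_z$ of the colors of $\cH$. For $a\in\{y,z\}$ and each admissible triple $(h_1,h_2,h_3)$ of $\cH_a$, include the tuple $(h_1,h_2,h_3,a,\ldots,a)$. Split the colors of $\cR$ by label and kind, and let $F$ be given by Lemma~\ref{lem:ramsey}.

Let $\cA$ be a finite $k$-palette with $d=\delta_{k-1}(\cA)>\alpha$. It has an admissible tuple of the form $(z,y,\ldots,y)$. Fixing any one color in all of the positions $4,\ldots,k$ gives a $d$-host. By \eqref{eq:H}, $\cG$ maps to $\cA$, and likewise to $\rev(\cA)$. Hence $F$ admits $\cA$, and $\pi^{\ext}_{k-1}(F)\le\alpha$.

Suppose that $F$ admits $\cR$, and take $\theta$ from Lemma~\ref{lem:ramsey}. The tuple $(z,y,\ldots,y)$ shows that $\theta(a)$ has kind $0$ for some $a\in\{y,z\}$. Therefore $\theta$ induces a labelling of $\cH_a$, and some $J\in\cD$ occurs in it. Place $J$ in $[N]$ as in the previous proof, followed by a set $Z$ of $k-2$ elements, and put $Z'=Z\setminus\{\min Z\}$. Color $Z\cup\{v\}$ by the image of the vertex $v$. Color $Z'\cup\{v,w\}$ by the third color that witnesses the edge $vw$. Color all other $(k-1)$-sets by $a$. For each edge $vw$, the set $Z\cup\{v,w\}$ has an admissible tuple in $\cG$. Since $\theta(a)$ has kind $0$, property $(\ast)$ gives an occurrence of $J$ in $\cP$, a contradiction. Lemma~\ref{lem:sample} now gives $\pi^{\ext}_{k-1}(F)\ge\alpha$.
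\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $m$ and $u$ be given by \eqref{eq:alpha}, and fix a rational $\eta>0$ with $u+\eta<3\tau+7$. For a Turing machine $T$, put $u_T=u+\eta2^{-t}$ if $T$ halts on the empty input after exactly $t$ steps, and $u_T=u$ if it never halts. Put $\alpha_T=1/(m+K-1+u_T)$. Then $\alpha_T=\alpha$ if $T$ does not halt, and $\alpha_T<\alpha$ if it does.

To approximate $u_T$ within $2^{-n}$, it suffices to run $T$ for $n+O(1)$ steps. So from $T$ we can compute the program of Section~\ref{sec:machine}, an explicit bound on its running time, a valid $g_0$, and the set $\cD$. The quasigroup does not depend on $T$. Proposition~\ref{prop:one} then computes $\cH$, and the structure $Z$ in Lemma~\ref{lem:ramsey} can be found by exhaustive search. Thus we can compute a hypergraph $F_T$ for which the density in question equals $\alpha_T$. Either algorithm in the statement would solve the halting problem.
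\end{proof}

\section{Concluding remarks}

Although exact comparison is undecidable, the palette parameter can always be approximated.

\begin{proposition}\label{prop:comp}
For every $k$-graph $F$, the number $\pi^{\ext}_{k-1}(F)$ can be computed to within $2^{-n}$ in time $2^{2^{O(n)}}$.
\end{proposition}

\begin{proof}
Apply the sampling argument of Lemma~\ref{lem:sample} to a nearly optimal finite palette. It shows that the supremum is approached within $2^{-n}$ by a palette with $2^{O(n)}$ colors. Check all such palettes.
\end{proof}

So the assumption on $\beta$ and $\alpha$ in Theorems~\ref{thm:main} and~\ref{thm:k} cannot be removed. We have not closed the gap between subexponential and doubly exponential time.

Our theorems also do not cover all of $[0,1)$. The reason is that the completions of a slot must lie in one of the $m$ sorts of the quasigroup, and this keeps the density below $1/m$. In particular, the following question remains open.

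\begin{question}
Is every rational number in $[0,1)$ the cherry Tur\'an density of a single $3$-graph?
\end{question}

Finally, Lemma~\ref{lem:factor} uses that every slot has a completion. This is not guaranteed by a positive value of $\delta_t$ for $1\le t\le k-2$. It would be interesting to describe the small values of Yang's parameters $\pi_t^{\ext}$ in that range as well.

\end{document}
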